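\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rhs}{\mathrm{rhs}}
\newcommand{\hg}{\mathrm{ht}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\pre}{\mathrm{pre}}

\begin{document}

\title{Look-Ahead Removal for Top-Down Tree Transducers is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a deterministic top-down tree transducer with regular look-ahead, one can
decide whether a deterministic top-down tree transducer without look-ahead has
the same translation, and construct one if so. Both transducers may be partial,
and may copy and erase without restriction. The result also holds relative to
any regular set of input trees.
\end{abstract}

\section{Introduction}

A top-down tree transducer~\cite{Rou70,Tha70} reads a tree from the root towards
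the leaves and writes its output in the same direction. With regular
look-ahead~\cite{Eng77} it may also test regular properties of a subtree before
entering it. We consider deterministic transducers, for which look-ahead adds
expressive power. Can one decide whether a given transducer really needs its
look-ahead? We prove that one can, and that an equivalent transducer without
look-ahead can be computed whenever there is one.

For strings the question was settled by Choffrut~\cite{Cho77}. For trees, earlier
answers restrict the given transducer, the desired one, or both. Engelfriet,
Maneth and Seidl~\cite{EMS16} solve the problem for total transducers for which a
\emph{difference bound} is supplied. They compute such a bound in special cases,
notably for transducers that are ultralinear and bounded erasing, and leave open
whether this is possible in general. Maneth and Seidl~\cite{MS20} decide
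look-ahead removal within the linear and within the uniform-copying transducers.
Our starting point is the theorem of Maneth, Seidl and Vu~\cite{MSV}, in which the
given transducer is arbitrary, but the desired one must be linear or a
homomorphism. Here we drop the restriction on the desired transducer as well.

Our proof rests on a gap theorem. Say that two trees have distance at most $K$ if
they differ only in subtrees of height at most $K$. For two transducers we compute
a number $K$ such that the distance between their outputs is either unbounded or
never exceeds $K$ (Theorem~\ref{thm:gap}). This yields a difference bound for every
total transducer. The main task is to bound the delay between the two
transducers on an output path. For strings, the twinning property
of~\cite{Cho77} says that a loop cannot change the delay. For copying transducers
this is false. We show instead that, where the delay is large,
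\begin{enumerate}
\item suitable input loops act as \emph{clocks}, which measure an output path by
the number of iterations needed to write it, and
\item all these clocks are proportional.
\end{enumerate}
Hence an arbitrarily long loop can be measured with the clock of a short one, and
it changes the delay by at most a computable factor.

In a second step we derive from the gap theorem a finite list of functions that
the states of the desired transducer may compute. For partial translations this
is not yet enough, because a transducer without look-ahead has to reject inputs
with the same states that write its output. We express this requirement as a
safety game on multisets of states and decide the game using Dickson's lemma.

The main result (Theorem~\ref{thm:main}) is stated for an arbitrary regular set of
inputs on which the two transducers must agree. In this form it also allows us to
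minimize the number of look-ahead states. It further decides whether a
deterministic bottom-up tree transducer has a deterministic top-down equivalent,
a question answered in~\cite{MS20} for uniform-copying equivalents.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. For a ranked alphabet $\Sigma$, the set of symbols of
rank $k$ is $\Sigma_k$, and we assume $\Sigma_0\neq\emptyset$. The set of trees over
$\Sigma$ is $T_\Sigma$, and $T_\Sigma[S]$ is the set of trees that may also have
leaves from $S$. The height of $t$ is $\hg(t)$; a leaf has height~$1$.

We address nodes by labeled paths. A \emph{path} is a sequence of pairs $(a,i)$
with $a\in\Sigma_k$ and $i\in[k]$. The empty path $\varepsilon$ is a path of every
tree $t$, and $t/\varepsilon=t$. If $t=a(t_1,\dots,t_k)$ and $w$ is a path of $t_i$,
then $(a,i)w$ is a path of $t$, and $t/(a,i)w=t_i/w$.

The \emph{distance} of $t=a(t_1,\dots,t_k)$ and $t'=a'(t'_1,\dots,t'_{k'})$ is
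\[
\dist(t,t')=\begin{cases}
\max\{\dist(t_i,t'_i)\mid i\in[k]\}&\text{if }a=a',\\
\max\{\hg(t),\hg(t')\}&\text{otherwise,}
\end{cases}
\]
where $\max\emptyset=0$. Induction gives
\begin{equation}\label{eq:dist}
|\hg(t)-\hg(t')|\le\dist(t,t')\le\max\{\hg(t),\hg(t')\},
\end{equation}
and, using this, the triangle inequality.

\subsection{Transducers}

An \emph{la-automaton} $(P,\delta)$ is a complete deterministic bottom-up tree
automaton without final states. Let $L_p$ be the set of trees on which it reaches
$p\in P$, and let $L_G=\bigcup_{p\in G}L_p$ for $G\subseteq P$. We assume that each
$L_p$ is nonempty and fix a tree $s_p\in L_p$ of minimal height.

An \emph{la-transducer} $M$ from $\Sigma$ to $\Delta$ consists of an la-automaton, a
finite set $Q$ of states, axioms and rules. For each $p\in P$ there is at most one
\emph{axiom} $A(p)$, a tree over $\Delta$ whose leaves may also be \emph{calls}
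$q(x_1)$ with $q\in Q$. For $q\in Q$, $a\in\Sigma_k$ and $p_1,\dots,p_k\in P$ there
is at most one \emph{rule}, whose right-hand side $\rhs(q,a,p_1,\dots,p_k)$ is a
tree over $\Delta$ with calls $q'(x_i)$, $i\in[k]$. For $s=a(s_1,\dots,s_k)$ with
$s_i\in L_{p_i}$, the tree $\sem q(s)$ is this right-hand side with each $q'(x_i)$
replaced by $\sem{q'}(s_i)$. For $s\in L_p$, the tree $M(s)$ is $A(p)$ with each
$q(x_1)$ replaced by $\sem q(s)$. The result is undefined if a required axiom or
rule is missing. Two la-transducers are \emph{equivalent} if they compute the same
partial function. A \emph{transducer} is an la-transducer with $|P|=1$.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \textup{\cite{Eng77}} The partial functions computed by la-transducers are
effectively closed under composition and under restriction to regular sets, and
their domains are effectively regular. Hence so are inverse images of regular sets.
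\item \textup{\cite{Esi80}, \cite[Theorem~2]{Man14}} Equivalence of la-transducers is
decidable.
\end{enumerate}
\end{proposition}

As in~\cite{EMS16,MSV}, we call $M$ \emph{uniform} if each state has a \emph{sort} in
$P$ such that the following holds. The states in $A(p)$ have sort $p$. The tree
$\rhs(q,a,p_1,\dots,p_k)$ exists if and only if $q$ has sort
$\delta(a,p_1,\dots,p_k)$, and the states it calls on $x_i$ have sort $p_i$. Then a
state of sort $p$ is defined exactly on $L_p$. To make $M$ uniform, refine the
la-automaton until it determines which states are defined on a tree, and use as
new states the pairs $(q,p)$ such that $q$ is defined on $L_p$. The la-automaton may
be refined further in any way we like.

\section{When are the Outputs of Two Transducers Close?}\label{sec:gap}

In this section we prove the gap theorem. The following example shows the main
obstacle: a loop may increase the delay between two transducers although their
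outputs stay at bounded distance.

\begin{example}\label{ex:fib}
Consider the rules
\[
\begin{array}{lcl@{\qquad}lcl}
q(a(x_1))&\to&\sigma(q(x_1),r(x_1)) & q(\#)&\to&\#\\
r(a(x_1))&\to&q(x_1) & r(\#)&\to&\#.
\end{array}
\]
The Fibonacci trees $t_j=\sem q(a^j\#)$ satisfy $\dist(t_j,t_{j+1})=2$. Let one
transducer have the axiom $q(x_1)$, and let another have as its axiom the partial
output of $q$ on $a^{2N}(x_1)$. Their outputs have distance at most $4N$. Abbreviate
$(\sigma,i)$ by $\mathbf i$. Initially they call $q$ at the paths $\varepsilon$ and
$\mathbf 2^N$, respectively. After reading $a^{2N}$ they call $q$ at $\mathbf 2^N$
and $\mathbf 2^N\mathbf 1^{2N}$. Both have run through a loop, and the delay has
doubled.
\end{example}

\subsection{Terms and Their Classes}

Fix a uniform la-transducer. A \emph{term of sort $p$} is a tree in $T_\Delta[Q]$
whose states all have sort $p$. The sort is part of the term, also if no state
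occurs. A term is \emph{compound} if its root is in $\Delta$. The \emph{value} $t(s)$
of $t$ on $s\in L_p$ is obtained by replacing each state $q$ by $\sem q(s)$. For
terms of the same sort $p$ let
\[
d(t,t')=\sup\{\dist(t(s),t'(s))\mid s\in L_p\}.
\]
We call $t$ and $t'$ \emph{close}, written $t\sim t'$, if $d(t,t')<\infty$. This is a
congruence on terms, and $[t]$ denotes the \emph{class} of $t$. A term is
\emph{bounded} if it has finitely many values, that is, if all its states are
bounded. The bounded terms of a sort form one class. Close compound terms that are
unbounded have the same root symbol.

A \emph{step} $e=(a,p_1,\dots,p_k,i)$, with $a\in\Sigma_k$ and $i\in[k]$, leads from
the sort $p=\delta(a,p_1,\dots,p_k)$ to the sort $p_i$. Let $e[s]$ be
$a(s_{p_1},\dots,s_{p_k})$ with the $i$-th subtree replaced by $s$. For a term $t$ of
sort $p$ we define a term $te$ of sort $p_i$. Replace each state $q$ of $t$ by
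$\rhs(q,a,p_1,\dots,p_k)$, and then each call $q'(x_j)$ by $q'$ if $j=i$ and by
$\sem{q'}(s_{p_j})$ otherwise. A \emph{word} is a sequence of steps with matching
sorts. The notation extends to words $\alpha$, and we have
$(t\alpha)(s)=t(\alpha[s])$. Every path $w$ of $t$ is a path of $t\alpha$, and
$(t\alpha)/w=(t/w)\alpha$. If $t$ is bounded, so is $t\alpha$.

We fix two terms $f$ and $g$ of the same sort, and aim to bound $d(f,g)$ if it is
finite. Let $\eta$ be the maximal height of $f$, $g$ and the right-hand sides. Let
$\mu\ge1$ bound the heights of all trees $\sem q(s_p)$. ``Computable'' will mean
computable from the la-transducer, $f$ and $g$, without any knowledge of $\sim$.

\begin{lemma}\label{lem:basic}
Let $t\sim t'$.
\begin{enumerate}
\item $d(t\alpha,t'\alpha)\le d(t,t')$ for every word $\alpha$, and
$d(t/w,t'/w)\le d(t,t')$ for every common path $w$.
\item $\hg(t')\le\hg(t)+\mu+d(t,t')$.
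\item If $w$ is a path of $t$ and $t/w$ is unbounded, then $w$ is a path of $t'$, or a
proper prefix of $w$ leads to an unbounded state in $t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate. For item 2, evaluate both terms on $s_p$ and
use~\eqref{eq:dist}. For item 3, let $w'$ be the longest prefix of $w$ that is a
path of $t'$. If $w'\ne w$, then $t'/w'$ is close to the unbounded compound term
$t/w'$. If it were compound, it would have the same root symbol, and $w'$ could be
extended. \qed
\end{proof}

Words act on classes by $[t]\alpha=[t\alpha]$. Paths act partially: if some term $t$
in a class $n$ has the path $w$ and $t/w$ is unbounded, we set $n/w=[t/w]$. This does
not depend on $t$. Since $\sim$ is a congruence, each term of $n/w$ equals $t/w$ for
some $t\in n$. Therefore
\begin{equation}\label{eq:act}
n/(ww')=(n/w)/w'\qquad\text{and}\qquad(n\alpha)/w=(n/w)\alpha .
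\end{equation}
The first equation holds whenever either side is defined. The second holds whenever
its right side is defined and unbounded.

The \emph{orbit} of a term $t$ is the set of all unbounded classes of the form
$[t\alpha]$. Our first key lemma says that a large delay forces a small orbit. Its
proof is in the Appendix.

\begin{lemma}\label{lem:orbit}
There is a computable $\gamma\ge1$ with the following property. Let $f\sim g$ and let
$\xi$ be a word. If $(f\xi)/v$ is a state and $vz$ is a path of $g\xi$ with
$|z|\ge\gamma$, then the orbit of $(g\xi)/vz$ has at most $\gamma$ elements.
\end{lemma}

\subsection{Clocks}

In this subsection $q$ is an unbounded state and $n=[q]$.

\begin{definition}
A \emph{pump} for $q$ is a word $\alpha$ such that $q\alpha\sim q$ and $q$ occurs in
$q\alpha$ at a nonempty path. A \emph{cycle} is a nonempty path $w$ with $n/w=n$.
\end{definition}

Let $Y$ be the set of classes $m$ such that $n/w=m$ and $m/w'=n$ for some paths
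$w,w'$. A pump $\alpha$ fixes every such $m$. Indeed, $m\alpha$ is unbounded because
$(m\alpha)/w'=n\alpha=n$, and hence $m\alpha=(n\alpha)/w=m$ by~\eqref{eq:act}.

A path $w$ is \emph{admissible} for a term $t$ if $[t]$ and $[t]/w$ are in $Y$. Its
prefixes are then admissible too. For such $t$ and $w$ we define the \emph{clock}
\[
\tau_\alpha(t,w)=\min\{k\ge0\mid w\text{ is a path of }t\alpha^k\}.
\]
If this number $k$ exists, we put $t*w=(t\alpha^k)/w$, which is a term in $[t]/w$.
The definitions give $t*ww'=(t*w)*w'$ and
\begin{equation}\label{eq:add}
\tau_\alpha(t,ww')=\tau_\alpha(t,w)+\tau_\alpha(t*w,w').
\end{equation}

For a word $\alpha$ from a sort to itself, let $S_\alpha$ consist of the states $r$
of this sort and all subterms of the terms $r\alpha$. Let
$c_\alpha=|Q|\,|S_\alpha|^2$. If $k=0$ above, then $t*w$ is a subterm of $t$. If
$k>0$, then $w$ passes through a state of $t\alpha^{k-1}$, so $t*w\in S_\alpha$.

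The third item of the next lemma is the usual twinning argument for weighted
automata, cf.~\cite{Cho77,Moh97}, with the \emph{output} path in the role of the input.

\begin{lemma}\label{lem:clock}
Let $\alpha$ be a pump for $q$, let $t\sim t'$, and let $w$ be admissible for $t$.
\begin{enumerate}
\item $\tau_\alpha(t,w)\le|Q|\,|w|$. If $t\in S_\alpha$, then
$|w|\le\eta|\alpha|(\tau_\alpha(t,w)+1)$.
\item $\tau_\alpha(t',w)\le\tau_\alpha(t,w)+|Q|(\mu+d(t,t'))$.
\item If $t,t'\in S_\alpha$, then $|\tau_\alpha(t,w)-\tau_\alpha(t',w)|\le c_\alpha$.
\item If $t\in n$, then $\tau_\alpha(t,w)\le\tau_\alpha(q,w)+c_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript of $\tau$.

1. Let $r$ be a state with $[r]\in Y$. We claim that $r\alpha^{|Q|}$ is compound.
Otherwise $r,r\alpha,\dots,r\alpha^{|Q|}$ are states, two of them coincide, and so
every $r\alpha^k$ is a state. But $r$ is close to a term $t_0$ that contains $q$, and
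the height of $t_0\alpha^k$ tends to infinity. This contradicts
Lemma~\ref{lem:basic}(1,2).

Thus $t\alpha^{|Q|}$ is a compound term in $[t]$. By Lemma~\ref{lem:basic}(3) it has
every admissible path of length one. The first bound now follows
from~\eqref{eq:add}. If $t\in S_\alpha$, then all states of $t\alpha^k$ are at depth
at most $\eta|\alpha|(k+1)$. The second bound follows since $t*w$ contains a state.

2. Let $k=\tau(t,w)$, and suppose that $w$ is not a path of $t'\alpha^k$. By
Lemma~\ref{lem:basic}(3) we have $w=w'w''$ where $r=(t'\alpha^k)/w'$ is a state. As
$w''$ is a path of $(t\alpha^k)/w'$, Lemma~\ref{lem:basic}(1,2) gives
$|w''|\le\mu+d(t,t')$. Now $\tau(t',w)\le k+\tau(r,w'')$, and item 1 applies.

3. We use induction on $|w|$. For $|w|\le|S_\alpha|^2$ apply item 1. Otherwise
$w=w_1w_2w_3$ with $w_2\ne\varepsilon$ such that $t_1=t*w_1$ and $t'_1=t'*w_1$ satisfy
$t_1*w_2=t_1$ and $t'_1*w_2=t'_1$. Then
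\[
\tau(t_1,w_2^k)-\tau(t'_1,w_2^k)=k\bigl(\tau(t_1,w_2)-\tau(t'_1,w_2)\bigr)
\]
for all $k$. By item 2 the left side is bounded, so $\tau(t_1,w_2)=\tau(t'_1,w_2)$.
Hence replacing $w$ by the admissible path $w_1w_3$ does not change
$\tau(t,w)-\tau(t',w)$.

4. If $w$ is not a path of $t$, then $w=w'w''$ where $r=t/w'$ is a state. The terms
$r$ and $q*w'$ are close and lie in $S_\alpha$. So
$\tau(t,w)=\tau(r,w'')\le\tau(q*w',w'')+c_\alpha\le\tau(q,w)+c_\alpha$. \qed
\end{proof}

Let $w$ be a cycle and $a_k=\tau_\alpha(q,w^k)$. By~\eqref{eq:add} and
Lemma~\ref{lem:clock}(3), we have $|a_{j+k}-a_j-a_k|\le c_\alpha$. So $a_k+c_\alpha$ is
subadditive and $a_k-c_\alpha$ is superadditive. By Fekete's lemma the limit
$\lambda_\alpha(w)=\lim_k a_k/k$ exists, and
\begin{equation}\label{eq:rate}
|\tau_\alpha(q,w^k)-k\lambda_\alpha(w)|\le c_\alpha\qquad\text{for all }k.
\end{equation}
The limit is positive by Lemma~\ref{lem:clock}(1).

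We now show that all clocks are proportional. If two were not, then by
alternating between them we could make the delay between close terms grow
indefinitely.

\begin{lemma}\label{lem:prop}
If $\alpha,\beta$ are pumps for $q$ and $u,w$ are cycles, then
$\lambda_\alpha(u)/\lambda_\alpha(w)=\lambda_\beta(u)/\lambda_\beta(w)$.
\end{lemma}

\begin{proof}
Let $S=S_\alpha\cup S_\beta$. We say that a pair $(t,t')$ of terms in $n$ has
\emph{lead} $z$ if $t\in S$ and $z$ is a path of $t'$.

Let $\chi\in\{\alpha,\beta\}$ and $w_1,w_2\in\{u,w\}$, and let $(t,t')$ have lead
$w_1^N$. Put
\[
k=\tau_\chi(t,w_1^N),\qquad t_1=(t\chi^k)/w_1^N,\qquad
t'_1=(t'\chi^k)/w_1^N=(t'/w_1^N)\chi^k .
\]
Then $t_1,t'_1\in n$, $t_1\in S$, and $d(t_1,t'_1)\le d(t,t')$. As $S$ is finite,
Lemma~\ref{lem:clock}(2) and~\eqref{eq:rate} give $k\ge N\lambda_\chi(w_1)-C$, with a
constant $C$ independent of $t$, $t'$ and $N$. Lemma~\ref{lem:clock}(4)
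and~\eqref{eq:rate} give
$\tau_\chi(t'/w_1^N,w_2^{N'})\le N'\lambda_\chi(w_2)+2c_\chi$. Hence $(t_1,t'_1)$ has
lead $w_2^{N'}$ for every $N'\ge0$ with
\[
N'\lambda_\chi(w_2)\le N\lambda_\chi(w_1)-C-2c_\chi .
\]

Suppose the lemma fails. By symmetry we may assume
\[
\theta=\frac{\lambda_\alpha(u)}{\lambda_\alpha(w)}\cdot
\frac{\lambda_\beta(w)}{\lambda_\beta(u)}>1 .
\]
Apply the construction with $(\chi,w_1,w_2)=(\alpha,u,w)$ and then with
$(\beta,w,u)$. For large $N$ this turns a pair with lead $u^N$ into a pair with lead
$u^{N''}$, where $N''\ge\theta N-C'$ for a constant $C'$, and $d$ does not increase.
Choose $N_0$ such that $N''>N$ whenever $N\ge N_0$. For large $j$ the pair
$(q,q\alpha^j)$ has lead $u^{N_0}$. Iterating from it, we obtain pairs $(t,t')$ with
$t\in S$, with $d(t,t')\le d(q,q\alpha^j)<\infty$, and with $t'$ arbitrarily high.
This contradicts Lemma~\ref{lem:basic}(2). \qed
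\end{proof}

\subsection{Bounding the Delay}

The next lemma concerns a common loop of two states that changes their delay from
$z_0$ to $z_1$. The bound does not depend on the length of the loop.

\begin{lemma}\label{lem:loop}
There is a computable $\kappa$ with the following property. Let $q,q'$ be unbounded
states, $\xi$ a word, and $y,z_0,z_1$ paths with $z_0,z_1\ne\varepsilon$ such that
\[
[q]/z_0=[q]/z_1=[q'],\qquad(q\xi)/z_0y=q,\qquad(q'\xi)/yz_1=q'.
\]
If the orbit of $q'$ has at most $\gamma$ elements, then $|z_1|\le\kappa|z_0|$.
\end{lemma}

\begin{proof}
\emph{A power of $\xi$ is a pump.} The classes $n_j=[q\xi^j]$ and $n'_j=[q'\xi^j]$ are
unbounded. By~\eqref{eq:act} we have $n_j/z_0=n_j/z_1=n'_j$. From $n_1/z_0y=n_0$ we get
$n'_1/y=n_0$, and so $n'_{j+1}/y=n_j$. Thus
\[
n_{j+1}/z_0y=n_{j+1}/z_1y=n_j\qquad\text{for all }j\ge0 .
\]
Every unbounded class $n_0\alpha$ equals $(n'_1\alpha)/y$, so the orbit of $q$ also has
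at most $\gamma$ elements. Hence $n_j=n_{j+k}$ for some $j$ and some $k\ge1$. Following
the path $(z_0y)^j$ gives $n_0=n_k$. So $\beta=\xi^k$ is a pump for $q$, and
$w_0=(z_0y)^k$ and $w_1=(z_1y)^k$ are cycles.

\emph{The clock of $\beta$.} Since $(q\beta^j)/w_0^j=q$ for all $j$, we have
$\tau_\beta(q,w_0^j)=j$, so $\lambda_\beta(w_0)=1$. Choose $t\sim q$ with $t/z_1=q'$.
Then $t\beta^j$ has the path $z_1(yz_1)^{kj}=w_1^jz_1$, so $\tau_\beta(t,w_1^j)\le j$.
By Lemma~\ref{lem:clock}(2), $\lambda_\beta(w_1)\le1$.

\emph{A short pump.} Consider the graph whose vertices are the pairs $(r,m)$ of a
state and a class of the same sort in the orbit of $q$. If $me$ is unbounded, each
occurrence of $r'$ in $re$ gives an edge from $(r,m)$ to $(r',me)$ labeled by the
step $e$. Call the edge \emph{productive} if the occurrence is not at the root. The
occurrence of $q$ at $w_0$ in $q\beta$ gives a closed walk from $(q,n_0)$ with a
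productive edge. A shortest such walk has length at most $2|Q|\gamma$, and its label
$\alpha$ is a pump for $q$.

\emph{The clock of $\alpha$.} Lemma~\ref{lem:prop} gives
$\lambda_\alpha(w_1)\le\lambda_\alpha(w_0)$. By~\eqref{eq:rate},
\[
\tau_\alpha(q,w_1)-\tau_\alpha(q,w_0)\le2c_\alpha .
\]
Using~\eqref{eq:add}, split both numbers into the contributions of the factors $z_0$,
$z_1$ and $y$. By Lemma~\ref{lem:clock}(1), each factor $z_0$ contributes at most
$|Q|\,|z_0|$, and each factor $z_1$ at least $|z_1|/(\eta|\alpha|)-1$. The $j$-th
factors $y$ of $w_0$ and $w_1$ start from terms of $S_\alpha$ in the same class
$n'_{k-j+1}$. By Lemma~\ref{lem:clock}(3) their contributions differ by at most
$c_\alpha$. Hence
\[
k\Bigl(\frac{|z_1|}{\eta|\alpha|}-1-|Q|\,|z_0|-c_\alpha\Bigr)\le2c_\alpha ,
\]
and so $|z_1|\le\eta|\alpha|(|Q|+3c_\alpha+1)\,|z_0|$. Let $\kappa$ be the maximum of
this factor over all words $\alpha$ of length at most $2|Q|\gamma$ that lead from a sort
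to itself. \qed
\end{proof}

\begin{lemma}\label{lem:delay}
There is a computable $K_0$ such that, if $f\sim g$ and both $(f\xi)/v$ and
$(g\xi)/vz$ are unbounded states, then $|z|\le K_0$.
\end{lemma}

\begin{proof}
Let $\xi=e_1\cdots e_N$ and $\xi_i=e_1\cdots e_i$. For $0\le i\le N$ there are unique
prefixes $v_i$ of $v$ and $v'_i$ of $vz$ such that $q_i=(f\xi_i)/v_i$ and
$q'_i=(g\xi_i)/v'_i$ are states. These states are unbounded. Both sequences of
prefixes start with length less than $\eta$ and grow by less than $\eta$ per step. Put
$\ell_i=|v'_i|-|v_i|$.

We may assume $\ell_N\ge\gamma$. Let $i_0$ be least such that $\ell_i\ge\gamma$ for all
$i\ge i_0$. Then $\ell_{i_0}\le\gamma+\eta$. For $i\ge i_0$ write $v'_i=v_iz_i$. Since
$q_i\sim(g\xi_i)/v_i$, we have $[q_i]/z_i=[q'_i]$. By Lemma~\ref{lem:orbit} the orbit of
$q'_i$ has at most $\gamma$ elements.

Let $i_0\le i<j$ and $(q_i,q'_i)=(q_j,q'_j)$. We claim that $\ell_j\le\kappa'\ell_i$,
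where $\kappa'=\max\{\kappa,1+\eta|Q|^2\}$. Write $\xi'=e_{i+1}\cdots e_j$, $v_j=v_iu$
and $v'_j=v'_iu'$. Then $z_iu'=uz_j$, and there are three cases.
\begin{itemize}
\item Let $u=\varepsilon$. Then $q_i\xi'=q_i$, while $((g\xi_i)/v_i)(\xi')^k$ has the
path $z_i(u')^k$ for every $k$. By Lemma~\ref{lem:basic}(1,2), $u'=\varepsilon$.
\item Let $0<|u|<\ell_i$. The indices $h=i,\dots,j$ split into at most $\ell_i$
intervals on which $v_h$ is constant. By the first case, $v'_h$ takes at most $|Q|^2$
values on each interval. So $|u'|\le\eta|Q|^2\ell_i$.
\item Let $|u|\ge\ell_i$. Then $u=z_iy$ and $u'=yz_j$ for some $y$, and
Lemma~\ref{lem:loop} applies.
\end{itemize}
This proves the claim. Starting at $i_0$, jump to the last index with the same pair
of states, advance by one step unless $N$ is reached, and repeat. There are at most
$|Q|^2$ rounds, so $K_0=(\gamma+\eta)(\kappa'+\eta)^{|Q|^2}$ suffices. \qed
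\end{proof}

\begin{theorem}\label{thm:gap}
Given la-transducers $M_1$ and $M_2$ with the same domain $D$, one can compute a number
$K$ such that $\sup_{s\in D}\dist(M_1(s),M_2(s))$ is infinite or at most $K$.
\end{theorem}

\begin{proof}
Make $M_1$ and $M_2$ uniform over a common la-automaton, and take the disjoint union
of their states and rules. It suffices to treat each $p$ with $L_p\subseteq D$
separately. Let $f$ and $g$ be the two axioms for $p$, read as terms, and assume
$f\sim g$. Take $K_0$ so that Lemma~\ref{lem:delay} holds for both $(f,g)$ and $(g,f)$.

Let $s\in L_p$, let $v$ be a common path at which $f(s)$ and $g(s)$ have different
symbols, and let $vw$ be a path of $f(s)$. We show $|w|\le K_0+\eta(|Q|+1)$. By
symmetry this gives $d(f,g)\le K_0+\eta(|Q|+1)+1$.

The path $vw$ is written by $f$ and a sequence of states $q_0,q_1,\dots$ that descend
along one path of $s$. Let $q_i$ be called at the input path $u_i$ and at the prefix
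$v_i$ of $vw$. If $q_i=q_j$ and $v_i\ne v_j$, then pumping shows that $q_i$ is
unbounded. The bounded states form a suffix of the sequence, and on this suffix $v_i$
therefore takes at most $|Q|$ values. So if no $q_i$ is unbounded, then
$|vw|\le\eta(|Q|+1)$. Otherwise let $q_i$ be the last unbounded state. Then
$|vw|\le|v_i|+\eta(|Q|+1)$, and we may assume $|v_i|>|v|$.

Let $\xi$ be the word that describes $s$ along $u_i$. Define terms $f'$ and $g'$ like
$f\xi$ and $g\xi$, but using the actual subtrees of $s$ beside $u_i$ in place of the
fixed trees $s_{p_j}$. Then $f'\sim g'$ and $g'(s/u_i)=g(s)$. Moreover, $f'$ and $g'$
have the same states at the same paths as $f\xi$ and $g\xi$. Since $v_i$ properly
extends $v$, it is not a path of $g(s)$, and hence not of $g'$. By
Lemma~\ref{lem:basic}(3), a prefix $v'$ of $v_i$ leads to an unbounded state of $g'$.
It is a path of $g(s)$, so $|v'|\le|v|$. Lemma~\ref{lem:delay} now gives
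$|v_i|-|v|\le|v_i|-|v'|\le K_0$. \qed
\end{proof}

This answers the question left open in~\cite{EMS16}. Let $M$ be total and let $C$ be
an input tree with one hole. Let $M(C[p])$ be the partial output of $M$ when the hole
has look-ahead $p$. The \emph{difference trees} of $M$ are the subtrees that remain when
the largest common prefix is removed from two trees $M(C[p])$ and $M(C[p'])$. A
\emph{difference bound} is a number that bounds their heights if there are finitely
many of them.

\begin{corollary}
A difference bound can be computed for every total la-transducer.
\end{corollary}

\begin{proof}
Let $K$ be the largest constant that Theorem~\ref{thm:gap} gives for two of the maps
$C\mapsto M(C[s_p])$. Let $\mu$ bound the heights of those trees $\sem q(s_p)$ that are
defined. If there are finitely many difference trees, these maps are at bounded
distance, hence at distance at most $K$. Consider two corresponding difference trees.
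If their roots are distinct output symbols, both have height at most $K$. Otherwise one
is a call, and by~\eqref{eq:dist} the other has height at most $K+\mu$. \qed
\end{proof}

\section{From La-Transducers to Transducers}\label{sec:removal}

Let $M$ be an la-transducer and let $E\subseteq T_\Sigma$ be regular. A \emph{solution}
is a transducer $T$ that \emph{agrees with $M$ on $E$}: for each $s\in E$, the trees
$T(s)$ and $M(s)$ are both undefined or are equal. Rejecting inputs is a real
constraint, as was already observed in~\cite{MS20}.

\begin{example}\label{ex:reject}
Consider partial functions whose domain is the single tree $a(\#,\#)$. If the value is
$\sigma(\#,\#)$, then a transducer exists, since it can use each output leaf to check
one input subtree. If the value is $\#$, none exists, since it could visit at most
one of the two subtrees.
\end{example}

Let $D=E\cap\dom(M)$. If $D$ is empty, there is a trivial solution, so assume it is not.
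We make $M$ uniform in such a way that $D=L_F$ and $E\setminus D=L_{F'}$ for some
$F,F'\subseteq P$.

A \emph{type} is a nonempty set $G\subseteq P$. A symbol $a$ is \emph{enabled} in $G$ if
$L_G$ contains trees with root $a$. In this case $G_{a,i}$ is the set of look-ahead
states of their $i$-th subtrees. Note that
\begin{equation}\label{eq:extend}
\text{every tree of $L_{G_{a,i}}$ is the $i$-th subtree of a tree in $L_G$ with root $a$.}
\end{equation}

\begin{definition}
A transducer is \emph{typed} if each state $q$ is reachable from the axiom and has a type
$G(q)$ such that
\begin{enumerate}
\item the states in the axiom have type $F$, and
\item $q$ has a rule for $a$ if and only if $a$ is enabled in $G(q)$, and the states that
this rule calls on $x_i$ have type $G(q)_{a,i}$.
\end{enumerate}
Then $\sem q$ is defined on $L_{G(q)}$, and we denote its restriction to this set by
$\varphi_q$. A typed transducer is \emph{normal} if, for each $q$, the values of
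$\varphi_q$ have no nonempty path in common.
\end{definition}

In a normal transducer, either $\varphi_q$ takes values with different root symbols, or
its only value is a leaf. This is the earliest normal form of~\cite{EMS09}, except that
leaves may be held back so that no input check is lost. The next lemma is proved in the
Appendix.

\begin{lemma}\label{lem:normal}
If there is a solution, then there is a normal one.
\end{lemma}

The gap theorem restricts what the states of a normal solution can compute.

\begin{lemma}\label{lem:cand}
For each type $G$ one can compute a finite set $\Phi_G$ of functions $L_G\to T_\Delta$,
given by la-transducers, such that $\varphi_q\in\Phi_{G(q)}$ for every state $q$ of every
normal solution.
\end{lemma}

\begin{proof}
We first compute a finite set $Z$ of test trees, using Proposition~\ref{prop:known}(1).
It contains all $s_p$. Further, for each state $r$ of $M$, of sort $p$ say, each path $w$
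of $\sem r(s_p)$, and each $\sigma\in\Delta$, it contains a tree $s\in L_p$ such that
$\sem r(s)/w$ has root $\sigma$, if there is such a tree.

The \emph{spine} of a word is the path obtained by replacing each step
$(a,p_1,\dots,p_k,i)$ by $(a,i)$. Consider all tuples $(\xi,\xi',s,s')$ where $\xi$ and
$\xi'$ are words with the same spine that start at sorts in $F$, and $s,s'\in Z$ have the
look-ahead states at which $\xi$ and $\xi'$ end. Written as monadic trees over pairs of
steps, with the leaf $(s,s')$, these tuples form a regular set. On this set,
la-transducers compute the two maps to $M(\xi[s])$ and to $M(\xi'[s'])$. Let $K\ge1$ be a
constant for them as in Theorem~\ref{thm:gap}.

Let $T$ be a normal solution. The trees $\xi[s]$ and $\xi'[s']$ are in $D$ and share the
spine, and all subtrees beside it or at its end are in $Z$. Since $T$ has no look-ahead,
its two outputs arise from a single tree by replacing calls with outputs of states of $T$
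on trees in $Z$. So their distance is bounded independently of the tuple, and therefore
\begin{equation}\label{eq:twin}
\dist(M(\xi[s]),M(\xi'[s']))\le K .
\end{equation}

Let $q$ be a state of $T$ of type $G$. Since $q$ is reachable, $T$ calls it at some input
path $u$ and some output path $v$. By induction on $u$, for each $p\in G$ there is a word
$\xi_p$ with spine $u$ from a sort $p_0\in F$ to $p$. Let $t_p$ be the term
$A(p_0)\xi_p$ over the states of $M$. For $s\in L_p$ we have
\[
\varphi_q(s)=M(\xi_p[s])/v=t_p(s)/v .
\]
Hence the restriction of $\varphi_q$ to $L_p$ has one of two forms.
\begin{itemize}
\item[(a)] It is given by a compound term $t_p/v$.
\item[(b)] It is $s\mapsto\sem r(s)/w$, where $v=v'w$, the term $r=t_p/v'$ is a state, and
$w$ is a path of all values of $r$.
\end{itemize}
In both cases, each root symbol that $\varphi_q$ takes on $L_p$ is already taken on
$Z\cap L_p$.

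We claim that $\hg(\varphi_q(s_p))\le K$. This is clear if the only value of $\varphi_q$ is
a leaf. Otherwise there are $p'\in G$ and $s'\in Z\cap L_{p'}$ such that $\varphi_q(s_p)$
and $\varphi_q(s')$ have different roots. The claim then follows from~\eqref{eq:twin} for
$(\xi_p,\xi_{p'},s_p,s')$. In particular, the term in case (a) has height at most $K$.

Let $\Phi_G$ consist of all functions that, on each $L_p$ with $p\in G$, are given by a
term of height at most $K$, or by a state $r$ of sort $p$ and a path $w$ common to all its
values. Such a $w$ is a path of $\sem r(s_p)$, so $\Phi_G$ is finite. By
Proposition~\ref{prop:known} we can list it without repetitions. \qed
\end{proof}

\subsection{Constructing a Transducer}

It remains to assemble a transducer from these functions. As Example~\ref{ex:reject}
shows, it matters how many calls arrive at an input node. We therefore use a safety game
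whose positions count calls. Safety games were used for the synthesis of top-down
transducers, in a different setting, by L\"oding and Winter~\cite{LW17}.

Let $\varphi\in\Phi_G$ and let $a\in\Sigma_k$ be enabled in $G$. A \emph{valid right-hand
side} for $\varphi$ and $a$ is a tree over $\Delta$ with calls $\psi(x_i)$, where
$\psi\in\Phi_{G_{a,i}}$, that evaluates to $\varphi(s)$ for every
$s=a(s_1,\dots,s_k)\in L_G$. Its height is at most that of $\varphi(s)$ for any such $s$.
So there are finitely many, and we can compute them by Proposition~\ref{prop:known}. The
same holds for \emph{valid axioms}, which are trees with calls $\psi(x_1)$,
$\psi\in\Phi_F$, that evaluate to $M(s)$ for every $s\in D$.

\begin{definition}
A \emph{position} is a triple $(G,R,m)$ of a type $G$, a set $R\subseteq P$, and a finite
multiset $m$ over $\Phi_G$. A \emph{move} for a symbol $a\in\Sigma_k$ enabled in $G$ chooses
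\begin{enumerate}
\item a valid right-hand side for each occurrence of a function in $m$, and
\item sets $R_1,\dots,R_k\subseteq P$ such that $\delta(a,p_1,\dots,p_k)\in R$ implies
$p_i\in R_i$ for some $i\in[k]$.
\end{enumerate}
Its \emph{successors} are the positions $(G_{a,i},R_i,m_i)$, $i\in[k]$, where $m_i$ counts
the calls $\psi(x_i)$ in all chosen right-hand sides together. A position $(F,R,m)$ is
\emph{initial} if $R\supseteq F'$ and $m$ counts the calls of a valid axiom.
\end{definition}

Intuitively, $m$ lists the calls at an input node, and together they must reject all trees
in $L_R$. Let $W_0$ be the set of positions with $m\ne\emptyset$ or $R=\emptyset$. Let
$W_{j+1}$ be the set of positions in $W_0$ that have, for each enabled symbol, a move with
all successors in $W_j$. These sets decrease, and membership in each is decidable.

Call a subset of $W_0$ \emph{closed} if each of its positions has, for each enabled symbol,
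a move with all successors in the subset. Every closed set is contained in
$W=\bigcap_jW_j$. Since a position has only finitely many moves, $W$ is itself closed.

\begin{lemma}\label{lem:game}
There is a solution if and only if $W$ contains an initial position.
\end{lemma}

\begin{proof}
Let $T$ be a solution, which is normal without loss of generality by
Lemma~\ref{lem:normal}. Consider an input path $u$ along which, starting from $F$, every
symbol is enabled, and let $G_u$ be the type it leads to. Let $m_u$ contain one copy of
$\varphi_q$ for each call of a state $q$ that $T$ makes at $u$. By Lemma~\ref{lem:cand}
this is a multiset over $\Phi_{G_u}$. Let $R_u$ be the set of all $p$ such that, on each
tree of $L_p$, some state called at $u$ is undefined.

The positions $(G_u,R_u,m_u)$ lie in $W_0$, and the one for $u=\varepsilon$ is initial. They
form a closed set, because for an enabled $a$ the rules of $T$ and the sets $R_{u(a,i)}$
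form a move. To check the second condition on moves, let $p_i\notin R_{u(a,i)}$ for all $i$.
Choose $s_i\in L_{p_i}$ on which all states called at $u(a,i)$ are defined. Then all states
called at $u$ are defined on $a(s_1,\dots,s_k)$, so $\delta(a,p_1,\dots,p_k)\notin R_u$.

Conversely, let $W$ contain an initial position. Say that $(G,R,m')$ is \emph{below}
$(G,R,m)$ if $m'$ is a submultiset of $m$ in which the same functions occur. By Dickson's
lemma~\cite{Dic13}, every subset of $\mathbb N^j$ has finitely many minimal elements. So
$W$ has finitely many minimal positions. For each of them, say $\pi=(G,R,m)$, list $m$ as
$\varphi_{\pi,1},\dots,\varphi_{\pi,\ell}$ and introduce states
$\langle\pi,1\rangle,\dots,\langle\pi,\ell\rangle$.

These states have rules exactly for the symbols $a$ enabled in $G$. For such an $a$, fix a
move with successors in $W$, and a minimal position $\pi_i$ of $W$ below the $i$-th
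successor. The rule of $\langle\pi,j\rangle$ is the right-hand side chosen for
$\varphi_{\pi,j}$, with each occurrence of a call $\psi(x_i)$ replaced by some
$\langle\pi_i,h\rangle(x_i)$ such that $\varphi_{\pi_i,h}=\psi$. By the definition of
``below'', we can do this so that \emph{every} state $\langle\pi_i,h\rangle$ is called on
$x_i$ in one of the $\ell$ rules. The axiom is obtained in the same way from the valid axiom
of the initial position.

For every minimal $\pi=(G,R,m)$, induction on $s$ shows the following.
\begin{enumerate}
\item If $s\in L_G$, then $\sem{\langle\pi,j\rangle}(s)=\varphi_{\pi,j}(s)$ for all $j$.
\item If $s\in L_R$, then some $\langle\pi,j\rangle$ is undefined on $s$.
\end{enumerate}
The first statement holds because the right-hand sides are valid. In the second,
$m\ne\emptyset$ since $\pi\in W_0$, so we are done if the root of $s$ is not enabled.
Otherwise the $i$-th subtree of $s$ lies in $L_{R_i}$ for some $i$. By induction some
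$\langle\pi_i,h\rangle$ is undefined on it, and this state is called. Applied to the axiom,
the two statements show that we have constructed a solution. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Given an la-transducer $M$ and a regular tree language $E$, it is decidable whether some
transducer without look-ahead agrees with $M$ on $E$. If so, such a transducer can be
constructed. In particular, it is decidable whether $M$ is equivalent to a transducer
without look-ahead.
\end{theorem}

\begin{proof}
Run two procedures in parallel. The first enumerates all transducers and tests, by
Proposition~\ref{prop:known}, whether they agree with $M$ on $E$. It halts with a solution
if there is one. The second searches for a $j$ such that $W_j$ contains no initial position.
There are finitely many initial positions, so by Lemma~\ref{lem:game} it halts if and only
if there is no solution. For the last statement take $E=T_\Sigma$. \qed
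\end{proof}

If $E\subseteq\dom(M)$, for instance if $M$ is total, then the game is not needed. Nothing
has to be rejected, so in a normal solution we may merge states with the same type and the
same function $\varphi_q$. It then suffices to search the finitely many transducers that
have at most one state for each element of each $\Phi_G$, a valid axiom, and valid
right-hand sides.

\subsection{Consequences}

Taking $E=\dom(M)$ decides whether look-ahead is needed for anything other than checking
the domain. Every deterministic bottom-up tree transducer can be converted into an
equivalent la-transducer~\cite{Eng77}, which gives the following.

\begin{corollary}
It is decidable whether a deterministic bottom-up tree transducer is equivalent to a
deterministic top-down tree transducer.
\end{corollary}

If look-ahead cannot be removed, we can still determine how much of it is needed.

\begin{corollary}
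Given an la-transducer $M$ and an la-automaton $B$, it is decidable whether $M$ is
equivalent to an la-transducer with la-automaton $B$. Hence one can compute an equivalent
la-transducer with the least possible number of look-ahead states.
\end{corollary}

\begin{proof}
Annotate each node of an input tree with the states that $B$ reaches at its children. Let
$E$ be the regular set of correctly annotated trees, and let $M'$ erase the annotation and
then apply $M$. A transducer that agrees with $M'$ on $E$ can be read as an la-transducer
with la-automaton $B$ that is equivalent to $M$. Conversely, such an la-transducer can be
read as a transducer on annotated trees. Its axioms are replaced by a new initial state,
which computes the look-ahead state of the root from the annotation and then performs the
axiom and the first rules at once. So Theorem~\ref{thm:main} applies. For the second
statement, try all la-automata in order of their number of states. \qed
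\end{proof}

\section{Conclusions}

Look-ahead removal is decidable for all deterministic top-down tree transducers, total or
partial, and relative to any regular set of inputs. The key step is a computable bound on
the distance between the outputs of two transducers, valid whenever that distance is
bounded at all.

We have not determined the complexity of the problem. The constants in
Section~\ref{sec:gap} are explicit, though probably far from optimal. When inputs have to
be rejected, termination rests on Dickson's lemma, and our proof gives no bound on the
running time.

It is also natural to ask for top-down definability of more powerful devices, such as macro
or attributed tree transducers. For attributed transducers with monadic output this is
decidable~\cite{MV23}. Our method does not directly extend to these models, since it uses
that the given transducer writes each output path while descending a single input path.

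\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:orbit}}

\begin{proof}
Let $U_0$ consist of all states and all subterms of $f$ and $g$. Let $U_{j+1}$ consist of
$U_j$ and all subterms of the terms $te$, where $t\in U_j$ and $e$ is a step. These sets are
finite, computable and closed under subterms. We put $\gamma=|U_{|Q|}|$.

Let $B_j$ be the set of states that are close to a compound term of $U_j$. The sets $B_j$
increase, so $B_j=B_{j+1}$ for some $j\le|Q|$. Fix this $j$, and let $U=U_j$ and
$U'=U_{j+1}$. Call a term \emph{tame} if each of its unbounded compound subterms is close to
a compound term of $U$. States, bounded terms, terms of $U$, and subterms of tame terms are
tame. Every unbounded tame term is close to a term of $U$, so these terms fall into at most
$\gamma$ classes.

Let $\Sk(t)$ be the set of paths $w$ of $t$ such that $t/w$ is not tame. Write $t\equiv t'$
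if $t\sim t'$ and $\Sk(t)=\Sk(t')$. In particular, close tame terms are related by $\equiv$.
The relation $\equiv$ is a congruence, because tameness of a compound term depends only on
its class and on the tameness of its immediate subterms. We show in four claims that steps
preserve $\equiv$.

\smallskip\noindent
\emph{(a) If $t\in U'$ is close to some $t_0\in U$, then $t$ is tame.}
We use induction on $t$, and may assume that $t$ is unbounded and compound. If $t_0$ is a
state, it lies in $B_{j+1}=B_j$. So we may take $t_0$ to be compound. Then $t$ and $t_0$ have
the same root, and their corresponding immediate subterms are close. Those of $t$ are tame by
induction, and hence so is $t$.

\smallskip\noindent
\emph{(b) If $t,t'\in U'$ are close, then $t\equiv t'$.}
If they are bounded, both are tame. If one is a state, both are tame by (a). Otherwise they
have the same root, and we apply induction to their immediate subterms.

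\smallskip\noindent
\emph{(c) If $t$ is tame and close to $t_0\in U$, then $te\equiv t_0e$ for every step $e$.}
If $t$ is bounded, so are $te$ and $t_0e$. If $t$ is a state, then $te,t_0e\in U'$ and (b)
applies. Otherwise $t$ is close to a compound term $t_1\in U$ with the same root. Induction
on the immediate subterms of $t$ gives $te\equiv t_1e$, and (b) gives $t_1e\equiv t_0e$.

\smallskip\noindent
\emph{(d) If $t\equiv t'$, then $te\equiv t'e$ for every step $e$.}
This is clear for bounded terms. If $t$ and $t'$ are unbounded and tame, they are close to a
common term of $U$, and (c) applies. Otherwise both are unbounded and compound, they have the
same root, and their corresponding immediate subterms are related by $\equiv$. Induction
applies again.

\smallskip
Now let $f\sim g$ and let $\xi,v,z$ be as in the lemma. Since $f,g\in U$, we have
$f\equiv g$, and so $f\xi\equiv g\xi$ by (d). As $(f\xi)/v$ is a state, $(g\xi)/v$ is tame.
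Let $t=(g\xi)/vz$. If $t$ is bounded, its orbit is empty. Otherwise the $|z|+1>\gamma$
subterms of $(g\xi)/v$ along $z$ are tame and unbounded, so two of them are close. Call them
$t_1$ and $t_2=t_1/w$, where $w\ne\varepsilon$ and $t$ is a subterm of $t_2$.

Then $t_1\equiv t_2$, so $t_1\alpha\equiv t_2\alpha$ for every word $\alpha$. Since
$t_2\alpha=(t_1\alpha)/w$, we obtain
\[
w\cdot\Sk(t_2\alpha)\subseteq\Sk(t_1\alpha)=\Sk(t_2\alpha).
\]
A finite set of paths with this property is empty. So $t_2\alpha$ and its subterm $t\alpha$
are tame for every $\alpha$. Hence the orbit of $t$ has at most $\gamma$ elements. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:normal}}

\begin{proof}
Let $T$ be a solution. We first make it typed. In the axiom replace each state $q$ by
$(q,F)$. For each pair $(q,G)$ reached and each $a$ enabled in $G$, copy the rule of $q$ for
$a$, replacing each call $q'(x_i)$ by $(q',G_{a,i})(x_i)$. This rule exists because $\sem q$
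is defined on $L_G$ for every pair reached. Indeed, this holds in the axiom since $T$ is
defined on $D$, and it is preserved by~\eqref{eq:extend}. The new transducer computes a
restriction of $T$ that is defined on $D$, so it is a solution.

Now let $T$ be typed. For a state $q$, let $H_q$ be the set of maximal paths common to all
values of $\varphi_q$. It is finite and nonempty. For $w\in H_q$ introduce a state
$\langle q,w\rangle$ of type $G(q)$. Let $\pre_q$ be the tree whose paths are exactly the
paths common to all values of $\varphi_q$, and which has the leaf $\langle q,w\rangle$ at each
$w\in H_q$. For an axiom or right-hand side $\zeta$, let $\hat\zeta$ be obtained by replacing
each call $q(x_i)$ by $\pre_q$, with all its states called on $x_i$.

Let $\zeta$ be the right-hand side of $q$ for $a$. We claim that each $w\in H_q$ is a path of
$\hat\zeta$. Interpret each $\langle q',w'\rangle$ as $s\mapsto\varphi_{q'}(s)/w'$. On a tree
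$s\in L_{G(q)}$ with root $a$, the tree $\hat\zeta$ then evaluates to $\varphi_q(s)$, which has
the path $w$. So if the claim fails, then $w=w_1w_2$ with $w_2\ne\varepsilon$, and
$\hat\zeta/w_1$ is a call $\langle q',w'\rangle(x_i)$. By~\eqref{eq:extend}, all values of
$\varphi_{q'}$ then have the path $w'w_2$. This contradicts the maximality of $w'$.

Give $\langle q,w\rangle$ the right-hand side $\hat\zeta/w$ for $a$, and replace the axiom $A$
by $\hat A$. By the claim, $\hat\zeta$ is $\pre_q$ with each $\langle q,w\rangle$ replaced by
$\hat\zeta/w$. In particular, each call of $\hat\zeta$ occurs in one of the new rules.
Induction on an arbitrary input $s$ now shows that $q$ is defined on $s$ if and only if all
$\langle q,w\rangle$ are, and that then $\sem{\langle q,w\rangle}(s)=\sem q(s)/w$ for all
$w\in H_q$. So the new transducer is equivalent to $T$. It is typed, and it is normal because
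the paths in $H_q$ are maximal. \qed
\end{proof}

\end{document}
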